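\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{definition}
\newtheorem*{deff}{Definition}
\newtheorem{remk}{Remark}

\begin{document}

\title[Commuting $p$-elements via Sylow's theorem]{The commuting probability of $p$-elements \\ via Sylow's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burness, Guralnick, Moret\'o and Navarro proved that a finite group has a normal abelian Sylow $p$-subgroup precisely when two of its $p$-elements, chosen at random, commute with probability greater than $(p^2+p-1)/p^3$. Their proof depends on the classification of finite simple groups. We give a short proof that needs nothing beyond Sylow's theorem and basic properties of $p$-groups. It compares the centralizers of $p+1$ conjugate $p$-elements, any two of which generate the same subgroup. The same argument applies to $\pi$-elements, where it answers a question of Mart\'{\i}nez.
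\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In a nonabelian finite group, at most $5/8$ of the ordered pairs of elements commute. This well known bound (see Gustafson \cite{Gus}) follows from two simple facts: a noncentral element commutes with at most half of the group, and the center has index at least $4$. In \cite{BGMN}, Burness, Guralnick, Moret\'o and Navarro studied the following analogue for the elements of $p$-power order.

\begin{deff}
Let $p$ be a prime. For a subgroup $H$ of a finite group $G$, write $H_p$ for the set of $p$-elements of $H$, including the identity. The \emph{commuting probability of $p$-elements} in $G$ is
\[
{\rm Pr}_p(G) = \frac{|\{(x,y) \in G_p \times G_p \,:\, xy=yx\}|}{|G_p|^2} = \frac{1}{|G_p|}\sum_{x \in G_p}\frac{|\bC_G(x)_p|}{|G_p|}.
\]
\end{deff}

Put
\[
f(p) = \frac{p^2+p-1}{p^3} = \frac{1}{p}+\left(1-\frac{1}{p}\right)\frac{1}{p^2}.
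\]
The purpose of this paper is to give an elementary proof of the main theorem of \cite{BGMN}. Theorems A--D below are all due to the authors of that paper, and we keep their lettering.

\begin{thmA}
For a finite group $G$ and a prime $p$, the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] ${\rm Pr}_p(G) > f(p)$;
\item[{\rm (ii)}] a Sylow $p$-subgroup of $G$ is normal and abelian.
\end{itemize}
\end{thmA}

The constant $f(p)$ cannot be lowered, and the simple groups that attain it are known.

\begin{thmB}
A nonabelian finite simple group $G$ of order divisible by $p$ satisfies ${\rm Pr}_p(G)=f(p)$ exactly when $p \geqs 5$ and $G \cong \PSL_2(p)$.
\end{thmB}

Since $G_p$ need not be a subgroup, Lagrange's theorem gives no bound on $|\bC_G(x)_p|/|G_p|$. The difficulty in Theorem A lies in finding a substitute, and this is the role of the next two results. Here $\bO_p(G)$ is the largest normal $p$-subgroup of $G$.

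\begin{thmC}
If $x$ is a $p$-element of a finite group $G$ and $x \notin \bO_p(G)$, then
\[
|G_p| \geqs p\,|\bC_G(x)_p|.
\]
\end{thmC}

\begin{thmD}
The inequality in Theorem C holds for every $p$-element $x \notin \bZ(\bO_p(G))$.
\end{thmD}

In \cite{BGMN}, Theorem C is proved by studying the action of $x$ on the generalized Fitting subgroup. Coprime actions, permuted components, alternating groups and the other simple groups are treated in turn. The last three cases use the fixed point ratio bounds of Burness and Guralnick \cite{BG}, which rest on the classification of finite simple groups. Mart\'{\i}nez \cite{Mar} refined this method to handle the set $G_\pi$ of $\pi$-elements, for any set of primes $\pi$. We are not aware of an earlier proof of Theorem A or C that avoids the classification.

Our proof of Theorem C has no case division. We find $p+1$ conjugates of $x$, any two of which generate one and the same subgroup $H$. Their centralizers then pairwise intersect in $\bC_G(H)$, so the number of $p$-elements in their union can be written down exactly. Multiplication by powers of $x$ shows that the common intersection contains at most $1/p$ of the $p$-elements in each centralizer, and this is exactly the estimate required. The argument also gives the following result.

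\begin{thmE}
Let $x$ be a $\pi$-element of a finite group $G$, and let $p$ be any prime such that the $p$-part of $x$ is not in $\bO_p(G)$. Then $|G_\pi| \geqs p\,|\bC_G(x)_\pi|$.
\end{thmE}

\begin{remk}
Mart\'{\i}nez \cite[Theorem A]{Mar} proved this inequality for $x \in G_\pi \setminus \bO_\pi(G)$, with $p$ the smallest prime in $\pi$, and asked whether one may use the smallest prime divisor of the order of $x$ instead. Theorem E gives a positive answer, because the $p$-part of such an element lies outside $\bO_p(G)$ for at least one prime $p$ dividing its order.
\end{remk}

\begin{remk}
The closest precedent for our method is due to Gheri \cite[Proposition 2.1]{Gh}, who used Wielandt's zipper lemma and $p+1$ conjugates of $x$ to show that a $p$-element $x \notin \bO_p(G)$ lies in at most $1/(p+1)$ of the Sylow $p$-subgroups. Our Lemma \ref{l:conj} is essentially a special case of the zipper lemma \cite[Theorem 2.9]{Is}; see also \cite[Theorem 2.1]{Fl}. We prove it in full, adapting the Alperin--Lyons proof \cite{AL} of the Baer--Suzuki theorem. The deductions of Theorems A and D from Theorem C follow \cite{BGMN}, with minor shortcuts. What is new here is the count of overlapping centralizers that proves Theorem C.
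\end{remk}

The proofs of Theorems A, C, D and E are self-contained, and the proof of Theorem A is complete at the end of Section \ref{s:thma}. For Theorem B alone we quote one substantial result, the determination of the Zassenhaus groups, which predates the classification of finite simple groups and is independent of it.

\section{A preliminary result}\label{s:prel}

Throughout, $G$ is a finite group and $p$ is a prime. For a subset $I$ of a group $H$, we write $\bN_H(I) = \{h \in H \,:\, I^h=I\}$. Besides Sylow's theorem, we use the fact that a proper subgroup of a finite $p$-group is properly contained in its normalizer.

\begin{lem}\label{l:conj}
Let $x \in G \setminus \bO_p(G)$ be a $p$-element. Then there are a subgroup $H$ of $G$ and conjugates $x=x_0, x_1, \ldots, x_p$ of $x$ such that $x \notin \bZ(H)$ and
\[
\langle x_i, x_j \rangle = H \quad \text{for all } i \ne j.
\]
\end{lem}

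\begin{proof}
Choose $H \leqs G$ of least order subject to $x \in H \setminus \bO_p(H)$, and note that $x \notin \bZ(H)$. Let $X$ be the conjugacy class of $x$ in $H$. By minimality, $x \in \bO_p(K)$ whenever $x \in K < H$. Conjugating by elements of $H$, we obtain
\begin{equation}\label{e:min}
X \cap K \subseteq \bO_p(K) \quad \text{for every proper subgroup $K$ of $H$.}
\end{equation}
Call a set of the form $X \cap P$, with $P$ a Sylow $p$-subgroup of $H$, a \emph{cell}. By Sylow's theorem, the cells are conjugate in $H$, so they have the same size, and every subset of $X$ that lies in a $p$-subgroup of $H$ is contained in a cell. In particular, the cells cover $X$.

We claim that distinct cells are disjoint. Suppose not, and choose distinct cells $A = X \cap P$ and $B = X \cap R$ for which $I = A \cap B$ is as large as possible. Set $N = \bN_H(I)$, so $I \subseteq P \cap R \leqs N$. Since $I$ is a nonempty proper subset of the conjugacy class $X$, we have $N<H$. Hence \eqref{e:min} shows that $X \cap N$ is contained in a cell $C$.

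If $A \cap N = I$, then $I = X \cap (P \cap N)$ is normalized by $\bN_P(P \cap N)$. Thus $P \cap N$ is its own normalizer in $P$, which forces $P \leqs N$. But then $A = I \subseteq B$, which is impossible for distinct sets of the same size. Therefore $A \cap N$, and hence $A \cap C$, properly contains $I$. The maximality of $I$ now gives $C = A$. By symmetry $C=B$, and this contradiction proves the claim.

There is more than one cell, since otherwise $\langle X \rangle$ would be a normal $p$-subgroup of $H$ containing $x$. So there is a cell $B$ with $x \notin B$. If $x$ normalized $B$, then $\langle B \rangle \langle x \rangle$ would be a $p$-group, and $B \cup \{x\}$ would lie in a cell larger than $B$. Hence the orbit of $B$ under the $p$-group $\langle x \rangle$ has at least $p$ members, none of which contains $x$. We can therefore choose $x=x_0, x_1, \ldots, x_p$ from $p+1$ different cells. For $i \ne j$, no cell contains both $x_i$ and $x_j$, so \eqref{e:min} implies that $\langle x_i,x_j \rangle$ is not a proper subgroup of $H$.
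\end{proof}

\section{Proofs of Theorems C, D and E}\label{s:thmc}

\begin{proof}[Proof of Theorem C]
Take $H$ and $x_0, \ldots, x_p$ as in Lemma \ref{l:conj}, and set
\[
C_i = \bC_G(x_i)_p, \quad D = \bC_G(H)_p, \quad c = |C_0|, \quad d = |D|.
\]
Each $C_i$ has size $c$, because the $x_i$ are conjugate. Also $C_i \cap C_j = D$ for $i \ne j$, because $\langle x_i,x_j \rangle = H$. Thus
\begin{equation}\label{e:union}
|G_p| \geqs |C_0 \cup \cdots \cup C_p| = (p+1)(c-d)+d = pc + (c-pd).
\end{equation}

It remains to show that $c \geqs pd$. A product of two commuting $p$-elements is a $p$-element, so the $p$ sets
\[
D, \; xD, \; \ldots, \; x^{p-1}D
\]
are contained in $C_0$. If two of them met, then $x^k \in \bC_G(H)$ for some $0<k<p$. As $\langle x^k \rangle = \langle x \rangle$, this would give $x \in \bZ(H)$, a contradiction. So these sets are disjoint and $c \geqs pd$.
\end{proof}

\begin{proof}[Proof of Theorem D]
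Let $Q = \bO_p(G)$. By Theorem C, we may assume that $x \in Q \setminus \bZ(Q)$, so $|\bC_Q(x)| \leqs |Q|/p$. The set $G_p$ is a union of cosets of $Q$, and each of them meets $\bC_G(x)$ in either the empty set or a coset of $\bC_Q(x)$. Summing over these cosets gives the result.
\end{proof}

\begin{proof}[Proof of Theorem E]
The $p$-part $y$ of $x$ is nontrivial, so $p \in \pi$. Since $\bC_G(x) \leqs \bC_G(y)$, we may assume that $x=y$. Now repeat the proof of Theorem C with $C_i = \bC_G(x_i)_\pi$ and $D = \bC_G(H)_\pi$. The count in \eqref{e:union} holds with $G_\pi$ in place of $G_p$. The sets $x^kD$ for $0 \leqs k < p$ are disjoint as before, and they lie in $C_0$ because a product of two commuting $\pi$-elements is a $\pi$-element.
\end{proof}

\section{Proof of Theorem A}\label{s:thma}

\begin{proof}[Proof of Theorem A]
Let $P$ be a Sylow $p$-subgroup of $G$. If $P$ is normal and abelian, then $G_p=P$ and ${\rm Pr}_p(G)=1>f(p)$.

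Now assume that (ii) fails, and set $Q = \bO_p(G)$ and $Z = \bZ(Q)$. By Theorem D, the ratio $|\bC_G(x)_p|/|G_p|$ is at most $1/p$ for $x \in G_p \setminus Z$, and it is trivially at most $1$ for $x \in Z$. Averaging over $G_p$, we get
\begin{equation}\label{e:avg}
{\rm Pr}_p(G) \leqs \frac{1}{p} + \left(1-\frac{1}{p}\right)\frac{|Z|}{|G_p|}.
\end{equation}
So to prove that ${\rm Pr}_p(G) \leqs f(p)$, it suffices to show that $|G_p| \geqs p^2|Z|$.

If $Q=P$, then $P$ is nonabelian, so $P/Z$ is not cyclic and $|G_p| = |P| \geqs p^2|Z|$. If $Q<P$, then $L=G/Q$ contains an element $y$ of order $p$, and $\bO_p(L)=1$. Applying Theorem C to $L$ gives $|L_p| \geqs p\,|\bC_L(y)_p| \geqs p^2$. Since $G_p$ is the full preimage of $L_p$, we conclude that $|G_p| = |L_p||Q| \geqs p^2|Z|$.
\end{proof}

\section{Proof of Theorem B}\label{s:thmb}

The following theorem is due to Zassenhaus, Feit, It\^o and Suzuki; see \cite[Chapter XI]{HB}.

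\begin{thm}\label{t:zass}
Let $G$ be a nonabelian finite simple group acting $2$-transitively on $n$ points, in such a way that only the identity fixes three points. Then, for some prime power $q$, either $G \cong \PSL_2(q)$ and $n=q+1$, or $G \cong {\rm Sz}(q)$ and $n = q^2+1$.
\end{thm}

\begin{proof}[Proof of Theorem B]
The group $\PSL_2(p)$ has $p+1$ Sylow $p$-subgroups, each of order $p$, so it has $p^2$ $p$-elements. Each nontrivial $p$-element commutes with exactly $p$ of them. Therefore
\[
{\rm Pr}_p(\PSL_2(p)) = \frac{p^2+(p^2-1)p}{p^4} = f(p).
\]

Conversely, let $G$ be a nonabelian simple group of order divisible by $p$ with ${\rm Pr}_p(G)=f(p)$. Let $\Omega$ be the set of Sylow $p$-subgroups of $G$ and fix $P \in \Omega$. Since $\bO_p(G)=1$, the bound \eqref{e:avg} gives $|G_p| \leqs p^2$. As $P$ is not normal, we have $|P|<|G_p|$, so $|P|=p$ and
\[
1+|\Omega|(p-1) = |G_p| \leqs p^2.
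\]
Sylow's theorem now yields $|\Omega|=p+1$. The action of $G$ on $\Omega$ is transitive, and it is faithful by simplicity, so $p \geqs 5$. Moreover, $P$ fixes no point other than itself, so it acts regularly on $\Omega \setminus \{P\}$ and $G$ is $2$-transitive.

Suppose $g \in G$ fixes three distinct points $P$, $R$ and $R^u$, where $u \in P$. Then $R^u = R^{ug} = R^{u^g}$ with $u^g \in P$, so $u^g=u$ by regularity. Hence $g$ centralizes $\langle u \rangle = P$, so it fixes every point of $\Omega$ and $g=1$. Thus Theorem \ref{t:zass} applies with $n=p+1$. Since $p$ is not a square, we deduce that $G \cong \PSL_2(p)$.
\end{proof}

\end{document}
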